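\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{eucal}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Sb}{\mathbb{S}^1}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\head}[1]{\medskip\noindent{\bfseries\sffamily #1}\ }

\begin{document}

\title[Rank one chaos near a dissipative loop]{Rank one chaos near a dissipative\\ homoclinic loop: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Wang and Ott: a planar flow with a dissipative homoclinic loop, forced by $\mu(\rho h(x,y)+\sin\omega t)$, has strange attractors with SRB measures for a set of $\mu$ of positive lower density at $0$. Like the original proof, ours applies the rank one theory of Wang and Young to a return map. The $C^3$ analysis of the passage near the saddle is reduced to Gronwall's inequality on the unit interval. We do not linearize the flow, and the Diophantine and analyticity hypotheses are no longer needed.
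\end{abstract}

\maketitle

\section{Introduction}

In this paper we revisit the theorem of Wang and Ott \cite{WO} on periodically forced homoclinic loops. We show that the return map in their theorem can be computed, with all the derivatives that rank one theory requires, by a brief and elementary argument.

\head{A. Rank one theory.}
Wang and Young \cite{WY01,WY02,WY03,WY08}, building on Jakobson \cite{J}, Benedicks and Carleson \cite{BC}, and Benedicks and Young \cite{BY}, constructed SRB measures for families of dissipative maps that are $C^3$ close to a suitable family of one-dimensional maps. To use their theory for a differential equation, one has to find this one-dimensional \emph{singular limit} and prove $C^3$ convergence to it. We take from the theory the same conclusions as \cite{WO} does.

\head{B. Periodically forced loops.}
When forcing pulls the stable and unstable manifolds of a dissipative loop apart, the return map is the composition of a map $\sM$ along the loop and a map $\sN$ past the saddle. Afraimovich and Shilnikov \cite{AS} studied a model of this composition and found horseshoes. Wang and Ott \cite{WO} derived the return map from the equation and obtained SRB measures. Their result was later carried over to heteroclinic cycles \cite{MO,R}.

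The difficulty lies in $\sN$, because the passage time grows like $\ln\mu^{-1}$. In \cite{WO} the unforced saddle is linearized analytically under a Diophantine condition, and three more coordinate changes follow. The derivatives of the time-$t$ map and of the implicitly defined passage time are then estimated order by order. Finally these estimates are converted to and from a second standard form along the loop.

\head{C. A brief summary of the proof.}
Let $\xi$ and $\eta$ be stable and unstable coordinates near the saddle. They can be chosen, whatever the resonances, so that the rates of change of $\ln\xi$ and $\ln\eta$ are constant up to multiples of $\xi\eta$ and $\mu$. The orbits of interest enter with $\xi\eta=O(\mu)$, and \emph{dissipation makes $\xi\eta$ decrease}. In logarithmic coordinates, therefore, the vector field is within $O(\mu)$ of a constant, with all its derivatives, during the whole passage. If $\ln\eta$ is used as the independent variable, there is no passage time to solve for, and $\sN$ is given by the linear formula up to an error $O(\mu\ln\mu^{-1})$ in $C^3$. The map $\sM$ involves only a bounded time, so its first variation is all we need.

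\head{D. Attribution.}
The decomposition $\sN\circ\sM$ is from \cite{AS}. The rescaling by $\mu$ and the parameter $\ln\mu$ are from \cite{WO}, and the device of taking a singular limit along a sequence of parameter intervals is from \cite{WY02}. The first variation is Melnikov's \cite{M}. Removing the nonlinear terms along the invariant manifolds, as we do in Lemma~\ref{l:form}, is a classical step in the work of Shilnikov's school; see \cite{SSTC}. Our contribution is to use that step together with dissipation in Proposition~\ref{p:N}, which replaces the local analysis of \cite{WO}. No lemma of \cite{WO} is used.

\medskip

Section~\ref{s:results} contains the statement and Section~\ref{s:rank} the result we quote from rank one theory. The proof occupies Sections~\ref{s:form}--\ref{s:proof}.

\section{Statement of results}\label{s:results}

Consider the planar vector field
\[
V(x,y)=\bigl(-\alpha x+f(x,y),\ \beta y+g(x,y)\bigr),
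\]
where $f$, $g$ and their first derivatives vanish at the origin. Suppose that $V$ has a homoclinic solution $\ell(t)$ that leaves the origin tangent to the positive $y$-axis and returns tangent to the positive $x$-axis. With $q=(x,y)$ and $\theta\in\Sb=\mathbb R/2\pi\mathbb Z$, the forced system is
\begin{equation}\label{e:sys}
\dot q=V(q)+\mu\,\bigl(\rho h(q)+\sin\theta\bigr)(-1,1),\qquad \dot\theta=\omega .
\end{equation}
The functions $f,g,h$ are assumed to be $C^\infty$ near the origin and $C^4$ near $\ell$.

\medskip
\noindent{\bfseries (H1) Dissipative saddle.} $0<\beta<\alpha$.
\medskip

Let $(u,v)=\dot\ell/\|\dot\ell\|$ and $\ee=(v,-u)$, and put
\[
E(t)=\ee(t)\cdot DV(\ell(t))\,\ee(t),\qquad W(t)=\exp\int_0^tE(s)\,ds .
\]
As $t\to-\infty$ we have $\ee\to(1,0)$ and $E\to-\alpha$. As $t\to+\infty$ we have $\ee\to(0,1)$ and $E\to\beta$. So $W$ grows exponentially in both directions, and the integrals
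\[
(A,\,C,\,S)=\int_{-\infty}^{\infty}\frac{u(s)+v(s)}{W(s)}\,\bigl(h(\ell(s)),\ \cos\omega s,\ \sin\omega s\bigr)\,ds
\]
converge absolutely.

\medskip
\noindent{\bfseries (H2) Nondegeneracy.} (a) $A\neq0$. \quad (b) $C^2+S^2\neq0$.
\medskip

Let $[\rho_1,\rho_2]$ be the closed interval with endpoints
\[
\rho_1=-\frac{202}{99}\,\frac{\sqrt{C^2+S^2}}{A},\qquad
\rho_2=-\frac{396}{101}\,\frac{\sqrt{C^2+S^2}}{A}.
\]
For $s\in\mathbb R$ and $K>0$ define the section
\[
\Sigma(s,K)=\{\ell(s)+\mu Z\,\ee(s):|Z|<K\}\times\Sb .
\]
For small $\mu$, the stable manifold of the perturbed saddle, followed back along $\ell$, crosses the normal surface at $\ell(s)$ in a graph over $\theta$. We call this graph the \emph{stable curve}, and we write $\Sigma_+(s,K)$ for the part of $\Sigma(s,K)$ strictly above it in the coordinate $Z$.

An invariant probability measure $\nu$ is an \emph{SRB measure} if it has a positive Lyapunov exponent almost everywhere and absolutely continuous conditional measures on unstable manifolds. A point is \emph{generic} for $\nu$ if its Birkhoff averages of continuous functions converge to their $\nu$-integrals. Lebesgue measure is denoted by $|\cdot|$.

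\begin{theorem}\label{t:main}
Assume {\rm(H1)} and {\rm(H2)(a)}. There is $\omega_0>0$, depending only on $\beta$, such that if $|\omega|>\omega_0$, {\rm(H2)(b)} holds and $\rho\in[\rho_1,\rho_2]$, then there is a set $\Delta_{\omega,\rho}$ with
\[
\liminf_{r\to0^+}\frac{|\Delta_{\omega,\rho}\cap[0,r]|}{r}>0
\]
for which the following holds. Take $K$ sufficiently large, then $s$ sufficiently negative, both independent of $\mu$, and let $\Sigma=\Sigma(s,K)$.
\begin{enumerate}
\item For all small $\mu>0$, the flow of \eqref{e:sys} has a return map $\sF_\mu:\Sigma\to\Sigma$.
\item For all small $\mu\in\Delta_{\omega,\rho}$, the map $\sF_\mu$ has a strange attractor carrying an ergodic SRB measure $\nu$, and Lebesgue almost every point of $\Sigma$ is generic for $\nu$.
\end{enumerate}
For an arbitrary $s$ and all sufficiently large $K$, both conclusions hold with $\Sigma_+(s,K)$ in place of $\Sigma$.
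\end{theorem}

\begin{remark}
This contains the main theorem of \cite{WO}, where $f,g,h$ are also required to be analytic at the origin and $(\alpha,\beta)$ to be Diophantine. There the section is written with base point $\ell(0)$, and the proof places it on the outgoing branch close to the saddle, as we do. Shifting time along $\ell$ multiplies $A$ and $\sqrt{C^2+S^2}$ by the same positive number. It thus changes neither (H2) nor $\rho_1,\rho_2$, and our base point may be renamed $\ell(0)$. Some such placement is necessary: if $s$ is fixed and $K$ is large, then $\Sigma(s,K)$ contains the stable curve, whose points never return. The last sentence of the theorem covers that situation.
\end{remark}

\section{Theory of rank one attractors}\label{s:rank}

We state the theorem of Wang and Young for the type of singular limit that will arise.

\begin{proposition}[\cite{WY01,WY02,WY03}]\label{p:WY}
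Let $\Phi:\Sb\to\mathbb R$ be a $C^3$ function with nondegenerate critical points. There are $\kappa_1,\delta>0$, depending only on $\Phi$, with the following property. Let $M=J\times\Sb$, where $J$ is a compact interval around $0$. Let $T_{a,n}:M\to M$, for $a\in[0,2\pi]$ and $n$ large, be embeddings that are $C^3$ in $(a,X,\theta)$ and satisfy the following.
\begin{enumerate}
\item[(C1)] As $n\to\infty$, $T_{a,n}(X,\theta)$ converges in $C^3([0,2\pi]\times M)$ to a map $(0,F_a(X,\theta))$.
\item[(C2)] $F_a(0,\theta)=\theta+a+\kappa\tilde\Phi(\theta)$, where $\kappa\ge\kappa_1$ and $\|\tilde\Phi-\Phi\|_{C^3}\le\delta$.
\item[(C3)] $\partial_XF_a(0,\theta)\ne0$ at the critical points of $F_a(0,\cdot)$.
\item[(C4)] $\max_M|\det DT_{a,n}|\,/\min_M|\det DT_{a,n}|$ is bounded uniformly in $a$ and $n$.
\end{enumerate}
Then there are $m>0$ and, for all large $n$, sets $\Delta_n\subset[0,2\pi]$ with $|\Delta_n|\ge m$ such that for $a\in\Delta_n$ the set $\bigcap_kT_{a,n}^k(M)$ is a strange attractor with an ergodic SRB measure, for which Lebesgue almost every point of $M$ is generic.
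\end{proposition}

By \cite[Proposition 2.1]{WY03}, condition (C2) implies the Misiurewicz, parameter transversality and mixing conditions of the theory. The rest is the main result of \cite{WY01,WY02}, in the form given in \cite[Section 2]{WY03}. That result is usually quoted as $|\Delta_n|>0$. The uniform bound $m$ comes from the parameter exclusion in \cite[Section 6]{WY01}, where the initial interval and the bound on the discarded proportion do not depend on the distance to the singular limit. This bound is needed only for the density assertion, here as in \cite{WO}.

\section{A standard form near the saddle}\label{s:form}

The substitution $\theta\mapsto\pi-\theta$ reverses the sign of $\omega$ in \eqref{e:sys}, so we may assume $\omega>0$. From now on $\omega$ and $\rho\in[\rho_1,\rho_2]$ are fixed. Constants may depend on them, but not on $\mu$. We set
\[
\gamma=\alpha/\beta>1,\qquad \kappa=\omega/\beta,\qquad \varepsilon=\tfrac14\min(\beta,\alpha-\beta).
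\]
Given coordinates $(\xi,\eta)$ near the saddle, let $\cI$ be the ideal of functions
\[
\xi\eta\,P+\mu\,Q,\qquad P,Q\ \text{ of class } C^\infty \text{ in } (\xi,\eta,\theta,\mu).
\]
We write $\equiv$ for equality modulo $\cI$.

\begin{lemma}\label{l:form}
For small $|\mu|$ there are coordinates $(\xi,\eta)$ near the origin, $C^\infty$ in $(x,y,\theta,\mu)$ and covering the square $|\xi|,|\eta|\le2$, in which \eqref{e:sys} becomes
\begin{equation}\label{e:form}
\dot\xi=\xi(-\alpha+R_1),\qquad\dot\eta=\eta(\beta+R_2),\qquad\dot\theta=\omega,
\end{equation}
with $R_i\in\cI$ and $|R_i|\le\varepsilon$. At $\mu=0$ the coordinate change is independent of $\theta$ and fixes the origin, where its derivative is a positive multiple of the identity.
\end{lemma}

\begin{proof}
At $\mu=0$ the circle $\{0\}\times\Sb$ is a hyperbolic periodic orbit. By the stable manifold theorem with parameters \cite{HPS}, it persists, and its local unstable and stable manifolds are graphs $x=\chi^u(y,\theta,\mu)$ and $y=\chi^s(x,\theta,\mu)$ of $C^\infty$ functions. At $\mu=0$ these are independent of $\theta$ and vanish to second order at $0$. Put $\xi=x-\chi^u$ and $\eta=y-\chi^s$. The surfaces $\xi=0$ and $\eta=0$ are invariant, so $\dot\xi=\xi B_1$ and $\dot\eta=\eta B_2$ with $B_1,B_2$ smooth. By Taylor's formula,
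\[
B_1\equiv-\alpha+\xi a_1(\xi)+\eta b_1(\eta),\qquad B_2\equiv\beta+\xi a_2(\xi)+\eta b_2(\eta)
\]
for some smooth functions $a_i,b_i$ of one variable. Define
\[
G_i(\xi,\eta)=\int_0^\xi\frac{a_i(r)\,dr}{-\alpha+ra_1(r)}+\int_0^\eta\frac{b_i(r)\,dr}{\beta+rb_2(r)},\qquad i=1,2 .
\]
Since $\dot\xi\equiv\xi(-\alpha+\xi a_1)$ and $\dot\eta\equiv\eta(\beta+\eta b_2)$, we have $\dot G_i\equiv\xi a_i+\eta b_i$. Replace $(\xi,\eta)$ by $(\xi e^{-G_1},\eta e^{-G_2})$. This leaves $\cI$ unchanged and gives \eqref{e:form} with $R_i=B_i-\dot G_i-B_i|_{\xi=\eta=\mu=0}\in\cI$. Finally, restrict to a neighborhood on which $|R_i|\le\varepsilon$, and dilate.
\end{proof}

We use the sections $\Sigma^+=\{\xi=1\}$ and $\Sigma^-=\{\eta=1\}$. At $\mu=0$ the loop leaves through $\Sigma^-$ at a time $t^-$ and enters through $\Sigma^+$ at a time $t^+>t^-$. It lies on $\xi=0$ for $t\le t^-$ and on $\eta=0$ for $t\ge t^+$.

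\section{Explicit computation of $\sN$ and $\sM$}\label{s:maps}

\subsection{The map $\sN:\Sigma^+\to\Sigma^-$}

In the quadrant $\xi,\eta>0$ the coordinate $\eta$ increases along orbits, and \eqref{e:form} gives
\begin{equation}\label{e:log}
\frac{d\ln\xi}{d\ln\eta}=-\gamma+H_1,\qquad\frac{d\theta}{d\ln\eta}=\kappa+H_2,\qquad H_1,H_2\in\cI .
\end{equation}
Moreover $-\gamma+H_1\le-\gamma'$, where $\gamma'=(\alpha-\varepsilon)/(\beta+\varepsilon)>1$. Hence the orbit of a point $(1,\eta_0,\theta_0)\in\Sigma^+$ with $0<\eta_0<1$ stays in the unit square until it reaches $\Sigma^-$ at a point $(\xi_1,1,\theta_1)$, and
\begin{equation}\label{e:trap}
\xi\eta\le\eta_0\ \text{ during the passage},\qquad 0<\xi_1\le\eta_0^{\gamma'} .
\end{equation}
This defines the embedding $\sN(\eta_0,\theta_0)=(\xi_1,\theta_1)$.

\begin{proposition}\label{p:N}
Let $\eta_0=\mu Y$, with $Y$ in a fixed compact subinterval of $(0,\infty)$, and let $p=\ln\mu$. Then
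\[
\xi_1=(\mu Y)^\gamma e^{w_1},\qquad\theta_1=\theta_0-\kappa\ln(\mu Y)+w_2,
\]
where $w=(w_1,w_2)$ and its derivatives of order at most $3$ in $(Y,\theta_0,p)$ are $O(\mu\ln\mu^{-1})$.
\end{proposition}

\begin{proof}
Let $L=-\ln\eta_0$. Parametrize the passage by $\sigma\in[0,1]$ and define $w(\sigma)$ by
\begin{equation}\label{e:sub}
\eta=e^{-(1-\sigma)L},\qquad\xi=e^{-\gamma\sigma L+w_1},\qquad\theta=\theta_0+\kappa\sigma L+w_2,\qquad\mu=e^p .
\end{equation}
The function in the statement is $w(1)$. With $H=(H_1,H_2)$, equation \eqref{e:log} becomes
\begin{equation}\label{e:w}
\frac{dw}{d\sigma}=\Lambda(\sigma,w,L,\theta_0,p):=L\,H(\xi,\eta,\theta,\mu),\qquad w(0)=0 .
\end{equation}

Under the substitution \eqref{e:sub}, differentiation in $w_1$, $w_2$, $L$, $\theta_0$ or $p$ acts on a function of $(\xi,\eta,\theta,\mu)$ as a linear combination of
\[
\xi\partial_\xi,\qquad\eta\partial_\eta,\qquad\partial_\theta,\qquad\mu\partial_\mu ,
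\]
with coefficients that are bounded functions of $\sigma$ alone. Each of these four operators maps $\cI$ into $\cI$. By \eqref{e:trap}, every element of $\cI$ is $O(\mu)$ along the passage. Therefore $\Lambda$ and its partial derivatives of order at most $3$ in $(w,L,\theta_0,p)$ are $O(\mu L)$ along the solution. In particular $w=O(\mu L)$.

Now let $\partial^k$ be a derivative in $(L,\theta_0,p)$ of order $1$, $2$ or $3$. Differentiating \eqref{e:w} gives
\[
\frac{d}{d\sigma}\,\partial^kw=\partial_w\Lambda\cdot\partial^kw+r_k,\qquad\partial^kw(0)=0 .
\]
Each term of $r_k$ is a partial derivative of $\Lambda$ times a (possibly empty) product of derivatives of $w$ of lower order. By induction on the order, $r_k=O(\mu L)$, and Gronwall's inequality on $[0,1]$ gives $\partial^kw=O(\mu L)$. Since $L=-p-\ln Y$ is $O(\ln\mu^{-1})$ and has bounded derivatives in $(Y,p)$, the proposition follows.
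\end{proof}

\subsection{The map $\sM:\Sigma^-\to\Sigma^+$}

Put
\[
\Gamma(t,\theta)=(u(t)+v(t))\bigl(\rho h(\ell(t))+\sin(\theta+\omega t)\bigr).
\]
The linear equation
\begin{equation}\label{e:var}
\dot Z=E(t)Z-\Gamma(t,\theta)
\end{equation}
has the solutions
\[
Z^u(t,\theta)=-W(t)\int_{-\infty}^t\frac{\Gamma(s,\theta)}{W(s)}\,ds,\qquad
Z^s(t,\theta)=W(t)\int_t^{\infty}\frac{\Gamma(s,\theta)}{W(s)}\,ds .
\]
Because $E$ tends to $-\alpha$ and $\beta$ at the two ends, $Z^u$ is the only solution bounded as $t\to-\infty$, and $Z^s$ is the only one bounded as $t\to+\infty$. Their difference is
\begin{equation}\label{e:split}
Z^u-Z^s=-W(t)\,(\rho A+C\sin\theta+S\cos\theta)=|\rho A|\,W(t)\bigl(1+c\sin(\theta+\varphi_0)\bigr)
\end{equation}
for some constant $\varphi_0$. Here we have used that, for $\rho\in[\rho_1,\rho_2]$,
\[
\rho A<0,\qquad c:=\frac{\sqrt{C^2+S^2}}{|\rho A|}\in\Bigl[\frac14,\frac12\Bigr].
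\]

A \emph{variation} of $\ell$ with phase $\theta$ is a family $(q_\mu(t),\theta+\omega t)$ of solutions of \eqref{e:sys}, $C^1$ in $\mu$, with $q_0=\ell$. Its \emph{normal part} is $Z(t)=\ee(t)\cdot\partial_\mu q_\mu(t)|_{\mu=0}$.

\begin{lemma}\label{l:var}
The normal part of a variation solves \eqref{e:var}. There are constants $m^\pm>0$ such that along every variation, at $\mu=0$,
\begin{equation}\label{e:mpm}
\frac{d}{d\mu}\,\xi(t^-)=m^-(Z-Z^u)(t^-),\qquad\frac{d}{d\mu}\,\eta(t^+)=m^+(Z-Z^s)(t^+).
\end{equation}
\end{lemma}

\begin{proof}
Let $\zeta=\partial_\mu q_\mu|_{\mu=0}$. The variational equation of \eqref{e:sys} gives
\[
\dot Z=\dot\ee\cdot\zeta+\ee\cdot DV(\ell)\zeta-\Gamma .
\]
The linear form $\zeta\mapsto\dot\ee\cdot\zeta+\ee\cdot DV(\ell)\zeta$ vanishes on $\dot\ell$, as one sees by differentiating $\ee\cdot\dot\ell=0$. It takes the value $E$ on $\ee$, since $\dot\ee\cdot\ee=0$. This proves \eqref{e:var}.

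For $t\le t^-$ and $\mu=0$, the gradient of $\xi$ at $\ell(t)$ is $m(t)\ee(t)$, where $m$ is continuous, never vanishes, and has a positive limit as $t\to-\infty$. So $m>0$ and
\[
\frac{d}{d\mu}\Big|_{\mu=0}\xi(q_\mu(t),\theta+\omega t,\mu)=m(t)Z(t)+(\partial_\mu\xi)(\ell(t),\theta+\omega t,0).
\]
The last term is bounded and is the same for all variations with phase $\theta$. For the variation that passes through $(\xi,\eta)=(0,1)$ at time $t^-$, the left side vanishes for all $t\le t^-$. The normal part of this variation is therefore bounded as $t\to-\infty$, and so equals $Z^u$. Thus the last term is $-m(t)Z^u(t,\theta)$, which proves the first identity with $m^-=m(t^-)$. The second is proved in the same way, using $\eta$ and $t\ge t^+$.
\end{proof}

For small $|\xi|$ and $|\mu|$, the flow along $\ell$ defines an embedding $\sM(\xi,\theta)=(\hat\eta,\hat\theta)$ from $\Sigma^-$ to $\Sigma^+$. The time involved is bounded and the sections are transversal, so $\sM$ is $C^4$ in $(\xi,\theta,\mu)$. We rescale by writing $\xi=\mu X$ and $\hat\eta=\mu Y$.

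\begin{proposition}\label{p:M}
For $X$ in any compact interval, $Y$ and $\hat\theta$ are $C^3$ functions of $(X,\theta,\mu)$ up to and including $\mu=0$. At $\mu=0$,
\[
Y=D\bigl(1+c\sin(\theta+\varphi)+\lambda X\bigr),\qquad\hat\theta=\theta+\omega\tau,
\]
where $D,\lambda>0$, $\varphi$ and $\tau=t^+-t^-$ are constants.
\end{proposition}

\begin{proof}
Since $\hat\eta=0$ when $\xi=\mu=0$, we have
\[
Y=\int_0^1(X\partial_\xi\hat\eta+\partial_\mu\hat\eta)(r\mu X,\theta,r\mu)\,dr ,
\]
which is $C^3$. The assertions about $\hat\theta$ are immediate.

To find $Y$ at $\mu=0$, take the variation that passes through $(\mu X,1,\theta)$ at time $t^-$. Its phase is $\theta-\omega t^-$. The difference $Z-Z^u$ solves the homogeneous part of \eqref{e:var}, so by \eqref{e:mpm}
\begin{equation}\label{e:ZX}
(Z-Z^u)(t)=\frac{W(t)}{m^-W(t^-)}\,X .
\end{equation}
The solution meets $\Sigma^+$ at time $t^++O(\mu)$, and $\dot\eta=O(\mu)$ around that time. Hence $\hat\eta=\eta(t^+)+O(\mu^2)$, and \eqref{e:mpm} gives $Y=m^+(Z-Z^s)(t^+)$ at $\mu=0$. Adding \eqref{e:split} and \eqref{e:ZX}, we obtain the stated formula with
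\[
D=|\rho A|\,m^+W(t^+),\qquad\lambda^{-1}=|\rho A|\,m^-W(t^-),\qquad\varphi=\varphi_0-\omega t^-.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

\subsection{The return map on $\Sigma^-$}

Rotate the angular coordinate on $\Sigma^\pm$ so that $\varphi=0$. Let
\[
M=\{(X,\theta):|\lambda X|\le\tfrac14\}\subset\Sigma^- .
\]
On $M$ we have $1+c\sin\theta+\lambda X\in[\frac14,\frac74]$. So for small $\mu$ the values of $Y$ lie in a fixed compact subinterval of $(0,\infty)$. By Propositions~\ref{p:N} and~\ref{p:M}, the embedding $T_\mu=\sN\circ\sM$ is given on $M$ by
\begin{equation}\label{e:T}
X_1=\mu^{\gamma-1}Y^\gamma e^{w_1},\qquad\theta_1=\hat\theta-\kappa\ln(\mu Y)+w_2,
\end{equation}
where $w=w(Y,\hat\theta,p)$. Since $\gamma>1$, it maps $M$ into its interior for small $\mu$.

For large integers $n$ and $a\in[0,2\pi]$, define $\mu=\mu(n,a)$ by
\[
\omega\tau-\kappa\ln(\mu D)=2\pi n+a .
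\]
Then $\mu(n,a)=\mu_ne^{-a/\kappa}$, where $\mu_n=\mu(n,0)$ and $\mu_{n+1}=e^{-2\pi/\kappa}\mu_n$. Set $T_{a,n}=T_{\mu(n,a)}$.

\subsection{Verification of (C1)--(C4)}

The parameter $p=\ln\mu$ is affine in $a$, and $\partial_a=-\kappa^{-1}\mu\partial_\mu$. By Proposition~\ref{p:M} and uniform continuity, $Y$ and $\hat\theta$ converge in $C^3([0,2\pi]\times M)$ to their values at $\mu=0$ as $n\to\infty$. By Proposition~\ref{p:N}, $w\to0$ in the same norm. So \eqref{e:T} gives (C1) with
\[
F_a(X,\theta)=\theta+a-\kappa\ln(1+c\sin\theta+\lambda X).
\]
Condition (C3) holds because $\lambda\neq0$.

For (C2), let $\Phi_c(\theta)=-\ln(1+c\sin\theta)$. Its critical points $\pm\pi/2$ are nondegenerate, and it depends continuously on $c$ in $C^3$. By compactness there are $c_1,\dots,c_N$ such that each $\Phi_c$ with $c\in[\frac14,\frac12]$ is within $\delta(\Phi_{c_j})$ of some $\Phi_{c_j}$. Put
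\[
\omega_0=\beta\max_j\kappa_1(\Phi_{c_j}).
\]
Then (C2) holds whenever $\omega>\omega_0$, for every $\rho\in[\rho_1,\rho_2]$.

For (C4), the map $(X,\theta)\mapsto(Y,\hat\theta)$ has Jacobian $D\lambda+o(1)$. By \eqref{e:T}, the map $(Y,\hat\theta)\mapsto(\ln X_1,\theta_1)$ has Jacobian $\gamma/Y+o(1)$. Therefore
\[
\det DT_{a,n}=D\lambda\gamma\,(\mu Y)^{\gamma-1}(1+o(1))
\]
uniformly, and (C4) follows.

Proposition~\ref{p:WY} now provides $m>0$ and the sets $\Delta_n$. Let
\[
\Delta_{\omega,\rho}=\{\mu(n,a):n\text{ large},\ a\in\Delta_n\}.
\]
If $r$ is small and $\mu_n<r\le\mu_{n-1}$, then the bound $|\partial_a\mu(n,a)|\ge\mu_{n+1}/\kappa$ yields
\[
|\Delta_{\omega,\rho}\cap[0,r]|\ \ge\ \frac m\kappa\,\mu_{n+1}\ \ge\ \frac m\kappa\,e^{-4\pi/\kappa}\,r .
\]
Thus $\Delta_{\omega,\rho}$ has positive lower density at $0$.

\subsection{The return map on $\Sigma$}

Fix any $s$ and any $K>\max_\theta|Z^u(s,\theta)|$, and write $\Sigma_+=\Sigma_+(s,K)$. Sliding forward or backward along orbits, near the arc of $\ell$ between $\ell(s)$ and $\ell(t^-)$, defines an embedding $\sG:\Sigma(s,K)\to\Sigma^-$. As in Proposition~\ref{p:M}, it extends to $\mu=0$ as a $C^3$ map in the rescaled coordinates. By \eqref{e:ZX}, at $\mu=0$ it rotates $\theta$ and takes
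\[
Z\ \longmapsto\ X=\frac{m^-W(t^-)}{W(s)}\,\bigl(Z-Z^u(s,\theta-\omega s)\bigr).
\]
The stable curve corresponds to $Y=0$, so it tends to the graph of $Z^s(s,\theta-\omega s)$ as $\mu\to0$. Also $Z^s<Z^u$ by \eqref{e:split}. It follows that, for small $\mu$, the set $\sG(\Sigma_+)$ contains a fixed annulus $M'\subset M$ around $X=0$, and that on $\sG(\Sigma_+)$ the function $Y$ is positive and bounded uniformly in $\mu$.

By \eqref{e:trap}, $T_\mu$ is therefore defined on $\sG(\Sigma_+)$, where $0<X_1\le\mu^{\gamma'-1}Y^{\gamma'}\to0$. So $T_\mu$ maps both $M$ and $\sG(\Sigma_+)$ into $M'$ for small $\mu$. An orbit crosses $\Sigma(s,K)$ once in each circuit of the loop. Hence the return map is
\[
\sF_\mu=\sG^{-1}\circ T_\mu\circ\sG:\Sigma_+\to\Sigma_+ ,
\]
and its attractor is the image under $\sG^{-1}$ of the attractor of $T_\mu$ in $M$.

For small $\mu\in\Delta_{\omega,\rho}$, the smooth conjugacy $\sG^{-1}$ carries the ergodic SRB measure of $T_\mu$ to an ergodic SRB measure $\nu$ of $\sF_\mu$. A point of $\Sigma_+$ is generic for $\nu$ whenever its image under $T_\mu\circ\sG$ is a generic point of $M$. Since $T_\mu\circ\sG$ is a local diffeomorphism, preimages of null sets are null, and almost every point of $\Sigma_+$ is generic. This proves (1) and (2) on $\Sigma_+(s,K)$.

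Finally, take any $K>\sup_{t\le0,\,\theta}|Z^u(t,\theta)|$; this supremum is finite. As $s\to-\infty$ we have $W(s)\to\infty$, so \eqref{e:split} shows that $Z^s(s,\cdot)\to-\infty$ uniformly. For $s$ sufficiently negative and $\mu$ small, the stable curve therefore lies below $Z=-K$, and $\Sigma_+(s,K)=\Sigma(s,K)$. This completes the proof. \qed

\end{document}
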